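# Additive dimension bounds for the Casas-Alvero locus

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and write $f^{[j]}$ for the $j$-th Hasse derivative of $f$. Let $\mathcal C_n\subset\mathbb A^n_k$ be the set of monic polynomials $f$ of degree $n$ that share a root with each of $f^{[1]},\dots,f^{[n-1]}$. Put $D_p(n)=\dim\mathcal C_n$.

The Casas-Alvero conjecture says that $D_0(n)=1$. The weaker statement $D_0(n)\le2$ says that degree $n$ has only finitely many counterexamples up to affine changes of variable.

### Previous results

The conjecture is open; the proof in [G2] is conditional. It is known in degrees $p^e$ and $2p^e$ [GLSW], in degrees $up^e$ with $u\le7$ outside finite lists of primes, and in degree 12 [DJ, CLO].

The best dimension bounds I know of are due to Ghosh [G1]. For every prime $p$,
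$$D_0(n)\le D_p(n),\qquad D_p(p^bn)=D_p(n).\tag{1}$$
Let $M_p(v)=\prod(v_i+1)$, where the $v_i$ are the base-$p$ digits of $v$. For $q=p^e$ and $0<s<q$, Ghosh proves
$$D_p(n)\le\lfloor M_p(n)/2\rfloor,\qquad D_p(aq+s)\le\max\{2,(M_p(a)-1)(M_p(s)-1)\}.\tag{2}$$
When $n=aq+s$ with $a,s<p$, both bounds have the order of the **product** $as$.

His main theorem is $D_0(n)\le B(n)$, where $B(n)$ is the least of the following numbers:

- $\max\{2,\lfloor(n-1)/2\rfloor\}$;
- for each prime $p\le n$, the bounds (2) for the prime-to-$p$ part $u$ of $n$;
- $\max\{2,\lfloor(u-1)/2\rfloor\}$ if $3\le u<p$, and $1$ if $u=3<p$.

In particular, $D_0(n)\le\max\{2,n-p\}$ for the largest prime $p\le n$. For large $n$ this is at most $n^{0.525}$ by [BHP], and at most $n^{0.52}$ by the preprint [L].

Extending work of Massri [Mas], Ghosh obtains finiteness in the degrees $p^bu$ with $u\le6$ or $u\in\{p^e+1,p^e+2,2p^e+1\}$. The first degree not covered is 70. He also shows that, for fixed $C$, only $O_C(N/\log N)$ degrees $n\le N$ have $B(n)\le C$.

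### New results

Let $q$ be a power of the prime $p$, let $a\ge1$ and $1\le s<q$, and put
$$\varepsilon(a,s,q)=\left\lfloor\frac{2(as+a+s-1)\log\bigl(a+\sqrt{s/q}\bigr)}{\log(q/s)}\right\rfloor .$$
The first theorem replaces the product by a sum.

**Theorem 1.** We have
$$D_p(aq+s)\le a+s+\varepsilon(a,s,q).$$
In particular, $D_p(aq+s)\le a+s$ whenever $q\ge s(a+1)^{2(as+a+s)}$.

An additive bound is the natural shape. The products $g^qh$ with $g\in\mathcal C_a$ and $h\in\mathcal C_s$ show that $D_p(aq+s)\ge D_p(a)+D_p(s)$.

For $a=1$, the case behind the prime-gap bound, we prove more.

**Theorem 2.** We have
$$D_p(q+s)\le\frac{7s+22}{12}+\varepsilon(1,s,q).$$
If $s\ge2$, we also have $D_p(q+s)\le D_p(s)+\lfloor s/2\rfloor+\varepsilon(1,s,q)$.

In characteristic zero we obtain the following.

**Theorem 3.**

**(a)** If $p$ is the largest prime $\le n$, then as $n\to\infty$,
$$D_0(n)\le\bigl(\tfrac7{12}+o(1)\bigr)(n-p)+2.$$

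**(b)** If $n=p^b(p^e+3)$ with $p$ an odd prime and $p^e\ge47$, then $D_0(n)\le2$. This includes $n=70$.

**(c)** For all $n$ outside a set of density zero, $D_0(n)\ll(\log n)^{2.2}\log\log n$.

**(d)** For large $N$, uniformly in $2\le C\le\log N/\log\log N$,
$$\#\{n\le N:D_0(n)\le C\}\gg\frac{NC\log C}{\log N},\qquad\text{whereas}\qquad\#\{n\le N:B(n)\le C\}\ll\frac{NC}{\log N}.$$

**(e)** The Casas-Alvero conjecture holds in $\gg N\log\log\log N/\log N$ degrees $n\le N$.

Take $C=\log N/\log\log N$ in (d). Then $D_0(n)\le C$ for a positive proportion of $n\le N$, while $B(n)\le C$ for a proportion tending to zero. Part (e) is a short supplement that does not use Theorems 1 and 2.

I do not prove the conjecture, and I do not lower the worst-case exponent of $n$, which still comes from prime gaps. The gain valid in all large degrees is the factor $7/12$ in (a). The gains in Theorem 1 and in (d) are by unbounded factors.

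### Method

We write $f(X)=F(X,X^q)$ and treat $X^q$ as an independent variable, in the spirit of Hrushovski [H]. A local-algebra lemma (§3) bounds the dimension of the decoupled system. A Bézout inequality (§4) transfers this bound to the original system. The triangular elimination in §2 is a two-variable form of a standard device [CLO, G1, Mar].

## 2. Separating the two variables

In §§2–5, $k$ has characteristic $p$ and $n=aq+s$ as above. Cones are closed affine cones with vertex $0$.

Let $f\in\mathcal C_n$. Every exponent occurring in $f$ has residue at most $s$ modulo $q$. Otherwise, let $m$ be the largest exponent for which this fails. By Lucas's theorem, $\binom{m'}{m}=0$ in $k$ for each larger exponent $m'$ of $f$. Then $f^{[m]}$ is a nonzero constant, a contradiction.

Hence $f(X)=F(X,X^q)$, where
$$F=X^sY^a+\sum_{(i,j)\in I}u_{ij}X^jY^i,\qquad I=\bigl(\{0,\dots,a\}\times\{0,\dots,s\}\bigr)\setminus\{(a,s)\}.$$
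Let $F_{ij}$ be the Hasse derivative of $F$ of order $i$ in $Y$ and order $j$ in $X$. Expanding $f(X+U)=F(X+U,X^q+U^q)$ gives
$$f^{[iq+j]}(X)=F_{ij}(X,X^q)\qquad((i,j)\in I).$$

For each $(i,j)\in I$, choose a common root of $f$ and $f^{[iq+j]}$. Let $x_1,\dots,x_w$ be the distinct roots chosen, and let $x_{\sigma(i,j)}$ be the one chosen for $(i,j)$. Note that $w\le|I|=as+a+s$.

Now fix $\sigma$, and regard $x=(x_1,\dots,x_w)$ and $y=(y_1,\dots,y_w)$ as independent variables. The equations
$$F_{ij}(x_{\sigma(i,j)},y_{\sigma(i,j)})=0\qquad((i,j)\in I)\tag{3}$$
are unitriangular in the $u_{ij}$. They determine $u_{ij}$ as a form of bidegree $(s-j,a-i)$ in $(x,y)$. With these coefficients, put
$$\Phi_t(x,y)=F(x_t,y_t)\qquad(1\le t\le w).$$
Each $\Phi_t$ is a form of bidegree $(s,a)$.

Write $x^q=(x_1^q,\dots,x_w^q)$, and let $Z_\sigma\subset\mathbb A^w$ be the closure of
$$\{x:\ \text{the }x_t\text{ are pairwise distinct, and }\Phi_t(x,x^q)=0\text{ for all }t\}.$$
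The images of the finitely many cones $Z_\sigma$ under $x\mapsto(u_{ij}(x,x^q))$ cover $\mathcal C_n$. It therefore suffices to bound the dimension of each irreducible component of each $Z_\sigma$.

## 3. A lemma on marked roots

**Lemma 4.** Let $(R,\mathfrak m)$ be the localization of a finitely generated $k$-domain at a prime ideal. Let $\xi_1,\dots,\xi_w\in k$ be distinct, and let $y_1,\dots,y_w\in\mathfrak m$ generate an ideal with radical $\mathfrak m$. Suppose that $F\in R[X,Y]$ satisfies $\deg_XF\le s$ and $F(\xi_t,y_t)=0$ for all $t$. If $F\bmod\mathfrak m$ is nonzero and has order $j$ in $Y$, then
$$\dim R\le s+j.$$

*Proof.* We use strong induction on $j$. Choose $S\subset\{1,\dots,w\}$ minimal such that $(y_t:t\in S)$ has radical $\mathfrak m$. If $|S|\le s$, then $\dim R\le s$ by Krull's theorem.

Suppose that $|S|>s$. The coefficient $G(X)$ of $Y^j$ in $F\bmod\mathfrak m$ is nonzero and has degree at most $s$. Hence $G(\xi_t)\ne0$ for some $t\in S$.

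By minimality of $S$, the ideal $(y_u:u\in S\setminus\{t\})$ has a minimal prime $\mathfrak p\ne\mathfrak m$. The ideal $\mathfrak p+(y_t)$ has radical $\mathfrak m$. Thus $y_t\notin\mathfrak p$ and $\dim R/\mathfrak p=1$. Since $R$ is a catenary local domain, $\dim R_{\mathfrak p}=\dim R-1$.

Let $j'\le j$ be the order in $Y$ of $F\bmod\mathfrak p$. If $j'=j$, then in the domain $R/\mathfrak p$ we have
$$0=F(\xi_t,y_t)=y_t^{\,j}\cdot(\text{a unit}),$$
because $G(\xi_t)\ne0$. This is impossible, so $j'<j$.

Apply the induction hypothesis to $R_{\mathfrak p}$ and the indices in $S\setminus\{t\}$. It gives $\dim R-1\le s+j-1$. ∎

**Corollary 5.** If $x\in k^w$ has pairwise distinct coordinates, then the cone
$$\{y:\Phi_t(x,y)=0\text{ for all }t\}$$
has dimension at most $a+s$.

*Proof.* Let $R$ be the local ring at $0$ of an irreducible component. For $i<a$, the form $u_{ij}$ has positive degree in $y$. So $F\bmod\mathfrak m$ is $Y^a$ times a monic polynomial in $X$. Apply Lemma 4 with $\xi_t=x_t$ and $j=a$. ∎

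## 4. A Bézout inequality and the proof of Theorem 1

For a nonempty set $T\subset\{1,\dots,w\}$, write $x_T=(x_t)_{t\in T}$.

**Lemma 6.** Let $Z\subset\mathbb A^w$ be an irreducible cone, and put $Z_0=Z\cap\{x_T=0\}$. Let $\Psi_1,\dots,\Psi_m$ be forms of bidegree $(s,a)$ in $(x,y_T)$. Assume that:

1. $\Psi_i(x,x_T^q)=0$ on $Z$ for all $i$;
2. for general $x\in Z$, the cone $\{y_T:\Psi_i(x,y_T)=0\text{ for all }i\}$ has dimension at most $\rho$.

Then
$$\dim Z\le\rho+\dim Z_0+\frac{2(|T|-1)\log\bigl(a+\sqrt{s/q}\bigr)}{\log(q/s)}.$$

*Proof.* We may assume that $Z_0\ne Z$. Intersect $Z$ with $\dim Z_0$ general hyperplanes through $0$, and take an irreducible component. It has dimension $\dim Z-\dim Z_0\ge1$ and meets $Z_0$ only in $0$. It also meets the dense open set on which assumption 2 holds. So we may assume that $Z_0=\{0\}$ and $\dim Z\ge1$.

Put $P=\mathbb P(Z)$, $d=\dim P$ and $\nu=|T|-1$. Let $h$ and $\eta$ be the hyperplane classes of the two factors of $P\times\mathbb P^\nu$. Let $\Gamma\subset P\times\mathbb P^\nu$ be the graph of the morphism $x\mapsto x_T^q$.

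We construct a chain of irreducible varieties
$$P\times\mathbb P^\nu=W_0\supset W_1\supset\dots\supset W_\nu=\Gamma,$$
each of codimension one in the preceding one.

As long as some $\Psi_i$ does not vanish identically on $W_l$, let $W_{l+1}$ be a component of its zero set in $W_l$ that contains $\Gamma$. Say this stops after $c$ steps. The variety $W_c$ maps onto $P$, and all the $\Psi_i$ vanish on it. Assumption 2 therefore gives
$$r:=\nu-c\le\rho-1.$$
For the remaining $r$ steps, use in the same way the forms $y_tx_u^q-y_ux_t^q$ with $t,u\in T$. They have bidegree $(q,1)$, and their common zero set is $\Gamma$.

At each step, $W_{l+1}$ is a component of an effective Cartier divisor on $W_l$. Products of the globally generated classes $h$ and $\eta$ have nonnegative degree on effective cycles. Hence
$$q^d\deg P=\eta^d\cdot[\Gamma]\le\eta^d(qh+\eta)^r(sh+a\eta)^c\cdot[P\times\mathbb P^\nu].$$
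The right side is $\deg P$ times the coefficient of $\tau^d$ in $(q\tau+1)^r(s\tau+a)^c$.

This polynomial has nonnegative coefficients. Put $L=\sqrt{q/s}>1$ and evaluate it at $\tau=L/q$. We get
$$L^d\le(L+1)^r(a+1/L)^c\le L^r(a+1/L)^\nu.$$
Take logarithms, and use $\dim Z=d+1$ and $r\le\rho-1$. ∎

*Proof of Theorem 1.* Apply Lemma 6 to a component $Z$ of $Z_\sigma$, with $T=\{1,\dots,w\}$ and $\Psi_t=\Phi_t$. Then $Z_0=\{0\}$ and $|T|\le as+a+s$. Corollary 5 allows us to take $\rho=a+s$.

If $q\ge s(a+1)^{2(as+a+s)}$, the fraction defining $\varepsilon$ is less than 1, so $\varepsilon=0$. ∎

## 5. Proof of Theorem 2

Let $a=1$, and let $Z$ be an irreducible component of $Z_\sigma$. Let $K$ be an algebraic closure of its function field. The elements $x_1,\dots,x_w\in K$ are distinct.

Write $F=A(X)Y-Q_y(X)$, and put $b(j)=\sigma(1,j)$ and $c(j)=\sigma(0,j)$. The polynomial $A$ is monic of degree $s$ and does not involve $y$. The polynomial $Q_y$ has degree at most $s$ and is linear in $y$. Equations (3) become
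$$A^{[j]}(x_{b(j)})=0\qquad(0\le j<s),\tag{4}$$
$$Q_y^{[j]}(x_{c(j)})=y_{c(j)}A^{[j]}(x_{c(j)})\qquad(0\le j\le s).\tag{5}$$
The equations $\Phi_t=0$ become
$$Q_y(x_t)=y_tA(x_t)\qquad(1\le t\le w).\tag{6}$$

Let $E$ be the set of indices $t$ such that, in $K$, we have $A(x_t)=0$ and also $A^{[j]}(x_t)=0$ for every $j$ with $c(j)=t$. Let $T$ be the complement of $E$. We have $|E|\le s$ because $\deg A=s$. Also $c(s)\in T$, because $A^{[s]}=1$.

Over $Z$, the variables $y_t$ with $t\in E$ do not occur in (5) or (6), so we set them equal to zero. Let $\Lambda\subset K^T$ be the vector space of solutions of (6), and put $\rho=\dim_K\Lambda$. By the definition of $T$, the map $y\mapsto Q_y$ is injective on $\Lambda$.

Put $Z_0=Z\cap\{x_T=0\}$ and $\delta=\dim Z_0$. Lemma 6, applied to the forms $\Phi_t|_{y_E=0}$, gives
$$\dim Z\le\rho+\delta+\varepsilon(1,s,q).\tag{7}$$
The next three lemmas show that $\rho$ and $\delta$ cannot both be large.

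**Lemma 7.** We have $2\rho+|E|\le s+2$.

*Proof.* Put $r=\lfloor(s-|E|)/2\rfloor+1$. We show that $\rho\le r$. This is clear if $|T|\le r$.

Otherwise, choose $S\subset T$ of size $r$ containing those of $c(s),\dots,c(s-r+1)$ that lie in $T$. Suppose that $y\in\Lambda$ and $y_S=0$. Applying (5) for $j=s,s-1,\dots,s-r+1$ gives $\deg Q_y\le s-r$. By (6), $Q_y$ vanishes at $x_t$ for all $t\in S\cup E$. These are $r+|E|>s-r$ distinct points, so $Q_y=0$ and $y=0$. Thus $\rho\le r$. ∎

**Lemma 8.** At every point $z\in Z_0$, the specialization of $A$ is divisible by $X^{\rho-1}$.

*Proof.* Choose a valuation ring $(O,\mathfrak n)$ of $K$ dominating the local ring of $Z$ at $z$. All the $x_t$ lie in $O$, and $x_t\in\mathfrak n$ for $t\in T$.

Factor $A=A_0A_1$ into monic polynomials over $O$, where the roots of $A_0$ lie in $\mathfrak n$ and those of $A_1$ are units. Put $\mu=\deg A_0$. We must show that $\rho\le\mu+1$.

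Let $T_0=\{t\in T:A(x_t)=0\}$. Impose on $y\in\Lambda$ the conditions
$$XA_0\mid Q_y,\qquad y_t=0\quad(t\in T_0).$$
The $x_t$ with $t\in T_0$ are distinct roots of $A_0$, and by (6) every $Q_y$ already vanishes at them. So the divisibility amounts to at most $\mu+1-|T_0|$ linear conditions. In total there are at most $\mu+1$ conditions.

If $\rho>\mu+1$, some nonzero $y$ satisfies them. Write $Q_y=XA_0Q_1$, and scale $y$ so that $Q_1$ lies in $O[X]$ and is nonzero modulo $\mathfrak n$. For $t\in T\setminus T_0$, equation (6) gives
$$y_t=x_tQ_1(x_t)/A_1(x_t)\in\mathfrak n.$$
Thus every $y_t$ lies in $\mathfrak n$. The unitriangular system (5) then forces $Q_y\equiv0\pmod{\mathfrak n}$. But $Q_y\equiv X^{\mu+1}Q_1\not\equiv0$, a contradiction. ∎

Write $A=\sum_j\alpha_jX^j$, and let $V\subset Z_0$ be an irreducible cone. Call an index $j<s$ *live* on $V$ if $\alpha_j$ does not vanish identically on $V$. Let $\lambda(V)$ be the number of live indices. Let $g(V)\le|E|$ be the number of coordinates $x_t$ that do not vanish identically on $V$.

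**Lemma 9.** With $d=\dim V$, $\lambda=\lambda(V)$ and $g=g(V)$, we have
$$2d\le\lambda+1,\qquad4d\le\lambda+g+3,\qquad12d\le2\lambda+5g+10.$$

*Proof.* Every nonzero coordinate on $V$ is a root of $A$. So $\lambda=0$ implies $V=\{0\}$.

We use induction on $d$, the case $d=0$ being trivial. Let $d\ge1$, so that $\lambda,g\ge1$. Let $j_0$ be the least live index.

Suppose that $x_e\ne0$ in the domain $k[V]$. Cancelling $x_e^{j_0}$ in $A(x_e)=0$ shows that $\alpha_{j_0}\in(x_e)$. Also, (4) gives $\alpha_j\in(x_{b(j)})$ for every $j<s$. In particular, $x_{b(j)}\ne0$ when $j$ is live.

By the pigeonhole principle, some nonzero coordinate $x_e$ satisfies $e=b(j)$ for at least $\lceil(\lambda-1)/g\rceil$ live indices $j\ne j_0$. Let $V'$ be a component of $V\cap\{x_e=0\}$. Then
$$\dim V'=d-1,\qquad g(V')\le g-1,\qquad\lambda(V')\le\lambda-1-\lceil(\lambda-1)/g\rceil.$$

*First inequality.* If $\lambda=1$, then $V'=\{0\}$ and $d=1$. Otherwise $\lambda(V')\le\lambda-2$, and induction applies.

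*Second inequality.* If $\lambda\ge g+2$, then $\lambda(V')\le\lambda-3$, and induction applies. Otherwise the first inequality gives $4d\le2\lambda+2\le\lambda+g+3$.

*Third inequality.* If $\lambda\ge2g+2$, then $\lambda(V')\le\lambda-4$, and induction applies. Otherwise the second inequality gives $12d\le3\lambda+3g+9\le2\lambda+5g+10$. ∎

*Proof of Theorem 2.* Let $V$ be a component of $Z_0$ of dimension $\delta$. Lemma 8 gives $\lambda(V)\le s+1-\rho$, and Lemma 7 gives $g(V)\le s+2-2\rho$. By Lemma 9,
$$12(\rho+\delta)\le12\rho+2(s+1-\rho)+5(s+2-2\rho)+10=7s+22.$$
Together with (7), this proves the first bound.

For the second bound, put $Z_1=Z_0\cap\{A(0)=0\}$. On $Z_1$, every coordinate is a root of $A$. By (4), the map $x\mapsto A$ sends $Z_1$ with finite fibres into $\{A\in\mathcal C_s:A(0)=0\}$. This set has dimension at most $D_p(s)-1$, because translation maps its product with $\mathbb A^1$ into $\mathcal C_s$ with finite fibres. So $\dim Z_1\le D_p(s)-1$.

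If $\rho\le1$, then $\rho+\delta\le2+\dim Z_1\le D_p(s)+1$.

If $\rho\ge2$, then $Z_0=Z_1$ by Lemma 8, and Lemma 7 gives $\rho+\delta\le\lfloor s/2\rfloor+D_p(s)$.

For $s\ge2$, the second bound follows from (7) in both cases. ∎

## 6. Proof of Theorem 3

We use (1) throughout.

### (a)

Put $s=n-p$. If $s=0$, then $D_0(n)=1$. Otherwise,
$$\varepsilon(1,s,p)\le\frac{4s\sqrt{s/p}}{\log(p/s)}.$$
By the prime number theorem, $s/p\to0$. Now apply the first bound of Theorem 2.

### (b)

For odd $p$ we have $D_p(3)=1$. Indeed, a member of $\mathcal C_3$ is a translate of some $X^2(X-\beta)$. Its second Hasse derivative takes the values $-\beta$ and $2\beta$ at the roots, so $\beta=0$.

For $q\ge47$ we have
$$12\log\bigl(1+\sqrt{3/q}\bigr)<2.71<\log(q/3),$$
so $\varepsilon(1,3,q)=0$. The second bound of Theorem 2 gives $D_p(q+3)\le2$.

### (c)

We use the following consequence of a theorem of Matomäki and Teräväinen [MT, Theorem 1.1]. For all integers $x$ outside a set of density zero, the interval $(x,x+(\log x)^{2.1}]$ contains a product of two primes, one of which is at most $(\log x)^{1.1}$.

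For $\sqrt N<n\le N$, apply this with $x=n-\lceil(\log N)^{2.1}\rceil-1$. It follows that almost every $n$ can be written as
$$n=ap+s,\qquad p\text{ prime},\quad a\le(\log n)^{1.1},\quad1\le s\ll(\log n)^{2.1}.$$
Then $\varepsilon(a,s,p)\ll(\log n)^{2.2}\log\log n$, and Theorem 1 gives the claim. With the same input, (2) gives only $O((\log n)^{3.2})$.

### (d)

*Lower bound.* For bounded $C$, the primes already give the lower bound. So assume that $H=\lfloor C/10\rfloor\ge2$.

We use Romanov's second moment method. Let $r(n)$ count the representations $n=ap+s$ with $1\le a,s\le H$, $p$ prime and $N/4<ap\le N/2$.

In such a representation, $p/s\ge\sqrt N$. Also $(H+1)\log(H+1)\le\log N$. Therefore $\varepsilon(a,s,p)\le4(H+1)$. By Theorem 1, $r(n)>0$ implies $n\le N$ and
$$D_0(n)\le6H+4\le C.$$

Put $\theta=H\log H/\log N\le1$. The prime number theorem gives $\sum_nr(n)\asymp N\theta$.

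Consider two distinct representations $ap+s=a'p'+s'$. Since $p,p'>H$, we have $s\ne s'$. Write
$$g=\gcd(a,a'),\qquad a=gb,\qquad a'=gb',\qquad s'-s=gl.$$
Then $bp-b'p'=l$ with $0<|l|\le H/g$. The integer solutions have the form $(p,p')=(p_0+b'u,\ p_0'+bu)$, with $u$ in an interval of length at most $N/(gbb')$. The upper-bound sieve for two linear forms [HR, Theorem 2.3] bounds the number of prime solutions by
$$\ll\frac{bb'|l|}{\varphi(bb'|l|)}\cdot\frac{N}{gbb'\log^2N}\le\frac{|l|}{\varphi(|l|)}\cdot\frac{N}{g\,\varphi(b)\varphi(b')\log^2N}.$$

For each $g$ and $l$ there are at most $H$ pairs $(s,s')$. We use the standard estimates $\sum_{l\le z}l/\varphi(l)\ll z$ and $\sum_{b\le H}1/\varphi(b)\ll\log H$. They give
$$\sum_nr(n)^2\ll N\theta+\frac{NH^2\log^2H}{\log^2N}\sum_{g\ge1}g^{-2}\ll N\theta.$$
By Cauchy–Schwarz, $r(n)>0$ for $\gg N\theta$ integers $n$.

*Upper bound.* In the definition of $B(n)$, every number attached to a prime $p$ is at least $M_p(n)/4$. So $B(n)\le C$ implies that $n\le2C+2$, or that $M_p(n)\le4C$ for some prime $p\le n$.

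If $p>\sqrt N$, then $n=ap+s$ with $a\ge1$, $s\ge0$ and $(a+1)(s+1)\le4C$. The number of such $n\le N$ is at most
$$\sum_{a\le4C}\frac{4C}{a}\,\pi(N/a)\ll\frac{NC}{\log N}.$$

If $p\le\sqrt N$, then $n$ has at most $\log_2(4C)$ nonzero base-$p$ digits, each smaller than $4C$. This leaves $\exp(O((\log\log N)^2))$ values of $n$ for each $p$, and at most $N^{1/2+o(1)}$ in total.

### (e)

We count bad primes using minors of Macaulay matrices, which Schaub and Spivakovsky [SS] used to bound their size.

Let $\ell\ge3$ be prime, and put $x_\ell=0$. For each of the $\ell^{\ell-1}$ words $(j_1,\dots,j_{\ell-1})$ with entries in $\{1,\dots,\ell\}$, consider the elementary symmetric forms
$$e_d(x_1-x_{j_d},\dots,x_\ell-x_{j_d})\qquad(1\le d<\ell).$$
Up to sign, these are the values $f^{[\ell-d]}(x_{j_d})$ for $f=\prod(X-x_i)$. So $D_p(\ell)=1$ exactly when, for every word, they have no nonzero common zero in characteristic $p$.

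Since $D_0(\ell)=1$, the forms of each word are a regular sequence over $\mathbb Q$. Their ideal therefore contains all forms of degree $\ell^2$. The space of these forms has dimension $R\le\ell^{2\ell}$. Hence there is a nonzero integer $R\times R$ determinant whose rows are the coefficient vectors of monomial multiples of our forms.

In each row, the absolute values of the entries sum to at most $3^\ell$. So the determinant is at most $3^{\ell R}$ in absolute value and has at most $2\ell R$ prime factors. Modulo any other prime, the forms have no nonzero common zero. Summing over the words, we find that $D_p(\ell)=1$ for all but at most $2\ell^{3\ell}$ primes $p$.

For $\ell\le\sqrt{\log N}$, this excludes at most $N^{o(1)}$ primes. There remain $\gg N/(\ell\log N)$ primes $p\in(\sqrt N,N/\ell]$, and for each of them
$$D_0(\ell p)\le D_p(\ell p)=D_p(\ell)=1.$$
The products $\ell p$ are distinct, and $\sum_{3\le\ell\le\sqrt{\log N}}1/\ell\gg\log\log\log N$, the sum being over primes. This proves (e). ∎

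## References

- [BHP] R. C. Baker, G. Harman, J. Pintz, *The difference between consecutive primes, II*, Proc. London Math. Soc. 83 (2001), 532–562.
- [CLO] W. Castryck, R. Laterveer, M. Ounaïes, *Constraints on counterexamples to the Casas-Alvero conjecture and a verification in degree 12*, Math. Comp. 83 (2014), 3017–3037.
- [DJ] J. Draisma, J. P. de Jong, *On the Casas-Alvero conjecture*, EMS Newsletter, June 2011, 29–33.
- [G1] S. Ghosh, *A dimension bound towards the Casas-Alvero conjecture*, arXiv:2402.18717, version of October 2026.
- [G2] S. Ghosh, *A conditional proof of the Casas-Alvero conjecture*, arXiv:2501.09272.
- [GLSW] H.-C. Graf von Bothmer, O. Labs, J. Schicho, C. van de Woestijne, *The Casas-Alvero conjecture for infinitely many degrees*, J. Algebra 316 (2007), 224–230.
- [H] E. Hrushovski, *The elementary theory of the Frobenius automorphisms*, arXiv:math/0406514.
- [HR] H. Halberstam, H.-E. Richert, *Sieve Methods*, Academic Press, 1974.
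- [L] R. Li, *The number of primes in short intervals and numerical calculations for Harman's sieve*, arXiv:2308.04458.
- [Mar] M. F. Marashdeh, *A descent-set obstruction for the Casas-Alvero conjecture*, arXiv:2608.14726.
- [Mas] C. Massri, *The Casas-Alvero conjecture for three recycled roots in degree 20*, arXiv:1806.09561.
- [MT] K. Matomäki, J. Teräväinen, *Almost primes in almost all short intervals II*, Trans. Amer. Math. Soc. 376 (2023).
- [SS] D. Schaub, M. Spivakovsky, *A description of and an upper bound on the set of bad primes in the study of the Casas-Alvero conjecture*, arXiv:2411.13967.
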